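# A short proof of the least squares limit theorem for Harris recurrent regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tjøstheim and Gao [*Ann. Statist.* **44** (2016) 1957–1987] state two limit theorems for nonlinear least squares with a Harris recurrent regressor. We give a short, elementary proof of the first, which concerns integrable regression functions, under exactly their assumptions. After conditioning on the regressor, consistency follows from Chebyshev's inequality, and normality from a first-moment bound and a characteristic function. The second theorem concerns asymptotically homogeneous functions, and we show that both of its parts are false as printed. The same short argument proves it under an additional occupation condition, and proves a self-normalized version under weaker conditions.

## 1. Introduction

This paper concerns least squares estimation in the model

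$$Y_t=g(X_t,\theta_0)+e_t,\qquad t=1,\dots,n. \tag{1.1}$$

Here $\{X_t\}$ is a real Harris recurrent Markov chain, the known function $g$ is twice differentiable in $\theta$, and $\theta_0$ is an interior point of a compact set $\Theta\subset\mathbb R^d$.

For nonrandom regressors, the theory goes back to Jennrich (1969) and Wu (1981); Pollard and Radchenko (2006) extend it by empirical process methods. Park and Phillips (2001) treat integrated regressors. Chan and Wang (2015) and Wang (2021, 2026) develop that line of work with martingale methods, which allow more dependence between errors and regressors than is considered here.

Li, Tjøstheim and Gao (2016) (hereafter LTG) study general Harris recurrent regressors. Their Theorem 3.1 states that, for integrable $g$, the estimator is consistent and asymptotically normal at the random rate $\sqrt{N(n)}$, where $N(n)$ counts regenerations. As outlined in their Appendix A, the proof rests on three limit results for the chain: an ergodic theorem uniform in $\theta$, a uniform $O_P(\sqrt{N(n)})$ bound for weighted sums of errors, and a central limit theorem with random normalization. Their Theorem 3.2, for asymptotically homogeneous $g$, rests on a second set of three such results.

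We need none of these. Given the chain, (1.1) is a fixed design regression with i.i.d. errors, and two short lemmas about such regressions handle both function classes. The chain enters only through the strong law of large numbers for its regeneration blocks. No maximal inequality, martingale limit theorem or functional limit theorem is used in proving the main results. Theorem 3.1 of LTG is obtained in full. Their Theorem 3.2 cannot be obtained in full, because it is false. We prove it whenever the occupation property asserted in their Lemma A.2(a) actually holds.

The ingredients are classical. Bounding the loss on a neighborhood by a single random variable is the device of Wald (1949). The expansion of the score follows Jennrich (1969) and Wu (1981), and the central limit theorem for weighted sums is that of Hájek and Šidák (1967). Bertail, Durot and Fernández (2024) also work conditionally on a Harris chain, in monotone regression. What is added here is the short reduction to these tools, together with the corrected second theorem and the counterexamples.

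Section 2 collects the background, and Section 3 states the results. Section 4 contains the counterexamples, and Section 5 concludes. The main results are proved in the Appendix.

## 2. Preliminary results

We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix, $\tau$ for transposition, and $\dot g,\ddot g$ for the gradient and Hessian in $\theta$. Positive constants $c,C$ may change from line to line.

### 2.1. Markov theory

As in LTG, we use the split chain of Nummelin (1984). It has almost surely finite regeneration times $\tau_0<\tau_1<\cdots$, and $N(n)=\max\{k:\tau_k\le n\}\to\infty$ a.s. For measurable $F:\mathbb R\to[0,\infty)$, the block sums $Z_k=\sum_{\tau_{k-1}<t\le\tau_k}F(X_t)$, $k\ge1$, are i.i.d. with mean $\int F\,d\pi_s$, where $\pi_s$ is the invariant measure.

Put $Z_0=\sum_{t\le\tau_0}F(X_t)$. Then $\sum_{t=1}^nF(X_t)$ lies between $\sum_{k=1}^{N(n)}Z_k$ and $\sum_{k=0}^{N(n)+1}Z_k$. The strong law therefore gives the familiar limit

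$$\frac1{N(n)}\sum_{t=1}^nF(X_t)\longrightarrow\int F\,d\pi_s\quad\text{a.s.}, \tag{2.1}$$

even if the integral is infinite [cf. Karlsen and Tjøstheim (2001), Lemma 3.2]. By linearity, (2.1) also holds for every $\pi_s$-integrable $F$.

### 2.2. Function classes

The two classes are those of LTG, who adapt them from Park and Phillips (2001).

**Definition 2.1.** A function $F(x,\theta)$ is *integrable on $\Theta$* if, for each $\theta\in\Theta$, $F(\cdot,\theta)$ is $\pi_s$-integrable and there is a bounded $\pi_s$-integrable $G$ such that
$$\|F(x,\theta')-F(x,\theta)\|\le\|\theta'-\theta\|\,G(x)$$
for all $\theta'$ in a neighborhood of $\theta$.

**Definition 2.2.** A function $F(x,\theta)$ is *asymptotically homogeneous on $\Theta$*, with order $\kappa$ and limit $H$, if
$$F(\lambda x,\theta)=\kappa(\lambda)H(x,\theta)+R(x,\lambda,\theta)$$
and the following hold.

(i) $H$ is continuous in $\theta$, and locally bounded in $x$ uniformly in $\theta$.

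(ii) $R$ equals $a(\lambda,\theta)A(x,\theta)$ or $b(\lambda,\theta)A(x,\theta)B(\lambda x,\theta)$. Here $a=o(\kappa)$ and $b=O(\kappa)$ as $\lambda\to\infty$, both understood uniformly in $\theta$. Moreover, $\sup_\theta\|A\|$ is locally bounded, and $\sup_\theta\|B\|$ is bounded and vanishes at infinity.

Suppose that $\kappa$ is positive and nondecreasing. Substituting $y=\lambda x$ shows that there is a bounded function $\varepsilon$, with $\varepsilon(u)\to0$ as $u\to\infty$, such that for all large $\lambda$,

$$\sup_\theta\Big\|\frac{F(y,\theta)}{\kappa(\lambda)}-H(y/\lambda,\theta)\Big\|\le\varepsilon(|y|),\qquad |y|\le2\lambda. \tag{2.2}$$

Take $\lambda=|y|$ and enlarge $\varepsilon$ on a bounded interval. With $\operatorname{sgn}0=1$, we obtain

$$\sup_\theta\Big\|\frac{F(y,\theta)}{\kappa(|y|\vee1)}-H(\operatorname{sgn}y,\theta)\Big\|\le\varepsilon(|y|),\qquad y\in\mathbb R. \tag{2.3}$$

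Thus an asymptotically homogeneous regression behaves like a weighted design on the two points $\pm1$.

## 3. Main results

Assumptions 3.1–3.3 are those of LTG, with the same numbering. Each estimator is any measurable minimizer of its loss.

### 3.1. Integrable function on $\Theta$

Let $\widehat\theta_n$ minimize $\sum_{t=1}^n[Y_t-g(X_t,\theta)]^2$ over $\Theta$.

**Assumption 3.1.** (i) The chain $\{X_t\}$ is Harris recurrent, with invariant measure $\pi_s$.

(ii) The errors are i.i.d. and independent of the chain, with mean zero and variance $\sigma^2<\infty$.

**Assumption 3.2.** (i) The function $g$ is integrable on $\Theta$, and $\int[g(x,\theta)-g(x,\theta_0)]^2\pi_s(dx)>0$ whenever $\theta\ne\theta_0$.

(ii) The functions $\dot g,\ddot g$ are integrable on $\Theta$, and $\ddot L(\theta)=\int\dot g(x,\theta)\dot g^\tau(x,\theta)\pi_s(dx)$ is positive definite near $\theta_0$.

**Theorem 3.1** (LTG, Theorem 3.1). *Under Assumptions 3.1 and 3.2:*

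(a) $\widehat\theta_n-\theta_0=o_P(1)$;

(b) $\sqrt{N(n)}\,(\widehat\theta_n-\theta_0)\xrightarrow{d}\mathsf N\big(0,\sigma^2\ddot L^{-1}(\theta_0)\big)$.

**Remark 3.1.** The chain may be positive or null recurrent, and nothing is assumed about the tails of its recurrence times.

### 3.2. Asymptotically homogeneous function on $\Theta$

Fix constants $M_n\uparrow\infty$. LTG require at most polynomial growth, which we do not need. Put $T_n=\{1\le t\le n:|X_t|\le M_n\}$, and let $\overline\theta_n$ minimize $\sum_{t\in T_n}[Y_t-g(X_t,\theta)]^2$ over $\Theta$.

Write $\zeta_0(M)=\pi_s([-M,M])$ and $B_i=[i,i+1)\cap[0,M_n]$. For a function $\varphi$ on $[-1,1]$, define
$$\Sigma_n(\varphi)=\sum_{i=0}^{[M_n]}\big\{\varphi(i/M_n)\pi_s(B_i)+\varphi(-i/M_n)\pi_s(-B_i)\big\}.$$

**Assumption 3.3.** (i) The functions $g,\dot g,\ddot g$ are asymptotically homogeneous on $\Theta$, with limits $h,\dot h,\ddot h$ and orders $\kappa,\dot\kappa,\ddot\kappa$ that do not depend on $\theta$.

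(ii) On $[-1,1]$, $h(\cdot,\theta)$ is continuous for every $\theta$, and $\dot h(\cdot,\theta),\ddot h(\cdot,\theta)$ are continuous for $\theta$ near $\theta_0$. For some positive sequences $\widetilde\zeta(M_n)$ and $\zeta(M_n)$,
$$\frac{\Sigma_n\big([h(\cdot,\theta)-h(\cdot,\theta_0)]^2\big)}{\widetilde\zeta(M_n)}\to\widetilde\Lambda(\theta),\qquad \frac{\Sigma_n\big(\dot h\dot h^\tau(\cdot,\theta)\big)}{\zeta(M_n)}\to\Lambda(\theta).$$
The first limit is continuous on $\Theta$ and is minimized only at $\theta_0$. The second exists near $\theta_0$, where it is continuous and positive definite. The ratios $\zeta_0(M_n)/\widetilde\zeta(M_n)$ and $\zeta_0(M_n)/\zeta(M_n)$ are bounded, and $\zeta_0(l_n)=o(\zeta_0(M_n))$ whenever $l_n\to\infty$ and $l_n=o(M_n)$.

(iii) The three orders are positive and nondecreasing, and $\kappa+\ddot\kappa=O(\dot\kappa)$ at infinity.

(iv) Every interval $(x-1,x+1)$ is small, and $\pi_s$ has a density bounded away from zero and infinity.

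Let $J_n=\dot\kappa^2(M_n)\zeta(M_n)\Lambda(\theta_0)$. Theorem 3.2 of LTG asserts that, for a null recurrent chain, Assumptions 3.1 and 3.3 imply

$$\overline\theta_n-\theta_0=o_P(1)\quad\text{and}\quad N^{1/2}(n)J_n^{1/2}(\overline\theta_n-\theta_0)\xrightarrow{d}\mathsf N(0,\sigma^2I_d). \tag{3.1}$$

Section 4 shows that both assertions can fail. To state a correct version, put $k_t=\dot\kappa(|X_t|\vee1)$ and
$$W_n^\pm=\sum_{t\in T_n,\ \operatorname{sgn}X_t=\pm1}k_t^2,\qquad W_n=W_n^++W_n^-,\qquad V_n=\sum_{t\in T_n}\dot g(X_t,\theta_0)\dot g^\tau(X_t,\theta_0).$$

**Assumption 3.4.** (i) $W_n/\min(W_n^+,W_n^-)=O_P(1)$.

(ii) $\max_{t\in T_n}k_t^2=o_P(W_n)$.

Part (i) says that neither half-line is negligible. Part (ii) says that no single observation dominates.

**Theorem 3.2.** *Let Assumptions 3.1, 3.3 and 3.4(i) hold.*

(a) $\overline\theta_n-\theta_0=o_P(1)$.

(b) *If Assumption 3.4(ii) also holds, then* $V_n^{1/2}(\overline\theta_n-\theta_0)\xrightarrow{d}\mathsf N(0,\sigma^2I_d)$.

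The normalization in (3.1) is correct when (2.1) remains valid on the scale $M_n$. By this we mean that, for every continuous $\varphi$ on $[-1,1]$,

$$\frac1{N(n)}\sum_{t\in T_n}\varphi(X_t/M_n)=\int_{-M_n}^{M_n}\varphi(x/M_n)\,\pi_s(dx)+o_P(M_n). \tag{3.2}$$

**Corollary 3.1.** *Under Assumptions 3.1 and 3.3, condition (3.2) implies Assumption 3.4 and both assertions in (3.1). Moreover, there is a sequence $M_n^*\to\infty$, depending only on the law of the chain, such that (3.2) holds whenever $M_n\le M_n^*$ for all large $n$.*

**Remark 3.2.** The corollary covers every chain and truncation for which Lemma A.2(a) of LTG is true. Applied to the homogeneous functions $1$ and $\max(\pm x,0)^{p/2}$, $p=1,2,\dots$, that lemma gives (3.2) for $\varphi=1$ and $\varphi=\max(\pm x,0)^p$. The Weierstrass theorem then gives (3.2) for all continuous $\varphi$.

## 4. Discussions and extensions

### 4.1. Random walk regressors

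Let $\{X_t\}$ be the standard Gaussian random walk from $0$, and let $M_n=M_0\sqrt n$, the order recommended by LTG. Under Assumption 3.3, Assumption 3.4 is then automatic.

To see this, use Donsker's theorem and the fact that Brownian motion spends positive time just above and just below zero. For small $\delta$, large $K$ and all large $n$, the following event has probability close to one: $\max_{t\le n}|X_t|\le K\sqrt n$, and each of the intervals $\pm[\delta\sqrt n,M_n]$ contains at least $\delta n$ observations. On this event, the doubling property (A.4) below gives
$$W_n^\pm\ge\delta n\,\dot\kappa^2(\delta\sqrt n)\ge c\,n\max_{t\le n}k_t^2\ge c\,W_n.$$
So Theorem 3.2 applies. The normalization in (3.1) may nevertheless be wrong.

**Example 4.1.** Take $g(x,\theta)=\theta x$, $\Theta=[-1,1]$, $\theta_0=0$ and standard normal errors. Here $\pi_s(dx)=c_0\,dx$ for a constant $c_0>0$. Assumption 3.3 holds, and $J_n\sim\frac23c_0M_n^3$. Hence
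$$\frac{N(n)J_n}{V_n}\ge\Big(\frac23+o(1)\Big)M_0^3\,\frac{c_0N(n)/\sqrt n}{n^{-2}\sum_{t=1}^nX_t^2}.$$

The number of visits to $[0,1]$ by time $n$, divided by $\sqrt n$, converges in law to $|\mathsf N(0,1)|$ [Kallianpur and Robbins (1954)]. By (2.1), so does the numerator of the last fraction. The denominator has mean at most one. The fraction is therefore bounded away from zero in probability, and it does not depend on $M_0$.

Since $V_n^{1/2}\overline\theta_n\xrightarrow{d}\mathsf N(0,1)$, every sufficiently large $M_0$ gives
$$\liminf_n\mathsf P\big(|N^{1/2}(n)J_n^{1/2}\overline\theta_n|>2\big)\ge\tfrac12.$$
This contradicts the second assertion in (3.1).

### 4.2. Failure of consistency

No growth restriction on $M_n$ that ignores the chain can rescue even the first assertion.

**Proposition 4.1.** *For every sequence $M_n\uparrow\infty$, there is a null recurrent model satisfying Assumptions 3.1 and 3.3 for which $\limsup_n\mathsf P(|\overline\theta_n-\theta_0|>1)\ge1/2$.*

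*Proof.* Take $\Theta=[-1,2]$, $\theta_0=0$ and standard normal errors. The negative half-line will identify $\theta_0$, while long stays on the positive half-line will allow the noise to be fitted.

*The chain.* For $j\ge1$, let $C_{-j}=(-j,1-j]$ and $C_j=(x_{j-1},x_j]$, where $x_0=0$ and the points $x_j\ge x_{j-1}+1$ are chosen below. For $j\neq0$, put $q_j=2^{-|j|-1}$, and let $s(x)=q_j/|C_j|$ on $C_j$.

The chain consists of independent sojourns. Each draws a label $j$ with probability $q_j$, lasts a geometric time with mean $|C_j|/q_j$, and visits i.i.d. uniform points of $C_j$. With $\nu(dx)=s(x)\,dx$, the kernel is
$$\mathsf P(x,\cdot)=s(x)\nu+(1-s(x))\,\mathrm{Unif}(C_j),\qquad x\in C_j.$$
Integrating over $x$ shows that Lebesgue measure is invariant. Fresh draws from $\nu$ occur infinitely often, so the chain is Harris null recurrent. Bounded sets are small, since $s$ is bounded away from zero on them.

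*The regression function.* Let $\Xi_j$ be the sum of $(|e_t|+2|X_t|)^2$ over the times with $X_t\le0$ before the first visit to $C_{j+1}$. It is finite, and its law does not depend on the points $x_i$. Choose $r_j>0$ with $\mathsf P(\Xi_j>r_j)\le1/j$. Choose $K_j$ so that the maximum $Z_j^*$ of $K_j$ independent standard normal variables satisfies $\mathsf P(Z_j^*\le\sqrt{r_j})\le1/j$.

For $j\geq 1$ and $i\le K_j$, take smooth nonzero functions $\psi_{ji}\ge0$ with pairwise disjoint supports in $(1,2)$ and with $|\psi_{ji}|,|\psi_{ji}'|,|\psi_{ji}''|\le1/j$. Split $C_j$ into $K_j$ equal intervals $C_{ji}$, and set
$$g(x,\theta)=\theta x\quad(x\le0),\qquad g(x,\theta)=\psi_{ji}(\theta)\quad(x\in C_{ji}).$$
Assumption 3.3 holds with all three orders equal to $\lambda$, $h(x,\theta)=\theta\min(x,0)$, $\zeta(M_n)=\widetilde\zeta(M_n)=M_n$, $\widetilde\Lambda(\theta)=\theta^2/3$ and $\Lambda=1/3$.

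*The cells.* Let $b_j=\min_i\max_\theta\psi_{ji}(\theta)$, and choose $\ell_j\ge1$ with $\mathsf P(Z_j^*>b_j\sqrt{\ell_j})\le1/j$. Let $E_j$ be the event that label $j$ is drawn before any larger label, so that $\mathsf P(E_j)=1/2$. Starting from $n_0=0$, make two choices alternately.

1. Choose $x_j$ so large that, with probability at least $1-1/j$, the first sojourn in $C_j$ lasts more than $n_{j-1}$ steps and visits every $C_{ji}$ more than $\ell_j$ times.
2. Choose $n_j>n_{j-1}$ so that $M_{n_j}\ge x_j$ and, given $E_j$, that sojourn ends by time $n_j$ with probability at least $1-1/j$. This is possible because the conditional law of its end time depends only on $x_1,\dots,x_j$.

*The estimator.* Let $n=n_j$. Let $Z_{ji}$ be the sum of the retained errors with $X_t\in C_{ji}$, divided by the square root of their number. Given a path for which all these numbers are positive, the $Z_{ji}$ are independent standard normal variables.

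With probability at least $1/2-6/j$, the first sojourn in $C_j$ is complete, the first in $C_{j+1}$ is not, and the following hold:

- the observations with $X_t\le0$ contribute at most $r_j$ to the loss, for every $\theta\in\Theta$;
- each $C_{ji}$ contains at least $\ell_j$ retained observations;
- for some $i$, $\sqrt{r_j}<Z_{ji}\le b_j\sqrt{\ell_j}$.

For that $i$, the mean error on $C_{ji}$ lies in $(0,b_j]$, so it equals $\psi_{ji}(\theta^*)$ for some $\theta^*\in(1,2)$. The contribution of the observations with $X_t>0$ is constant for $\theta\in[-1,1]$. At $\theta^*$ it is smaller by $Z_{ji}^2>r_j$. Hence $\overline\theta_{n_j}>1$. ∎

## 5. Conclusions

When the errors are independent of the regressor, least squares with a Harris recurrent regressor reduces to a fixed design problem. For integrable functions, the strong law (2.1) supplies every design condition that is needed. For asymptotically homogeneous functions it does not, and some condition on the occupation of the chain, such as Assumption 3.4 or (3.2), must be added.

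## Appendix A: Proofs of the main results

Translate $\Theta$ so that $\theta_0=0$, and put $f_t(\theta)=g(X_t,\theta)-g(X_t,0)$. Sums and maxima run over $1\le t\le n$ for Theorem 3.1, and over $T_n$ otherwise. In both cases the estimator, now written $\theta_n$, minimizes
$$Q(\theta)=\sum[e_t-f_t(\theta)]^2.$$
Let $V_n=\sum\dot f_t(0)\dot f_t^\tau(0)$, with smallest eigenvalue $\mu_n$.

Write $\mathsf P_X$ and $\mathsf E_X$ for probability and expectation given the whole chain. Under $\mathsf P_X$ the errors are still i.i.d. with their original law. The bounds $w_t$ and $m_t$ below are functions of the chain.

**Lemma A.1.** *Let $U$ be an open neighborhood of $\theta$ in $\Theta$, and suppose that $|f_t(\theta')-f_t(\theta)|\le w_t$ for $\theta'\in U$. Put $S=\sum f_t^2(\theta)$. On the event that $S>0$ and $\sum(w_t^2+2\sigma w_t)\le S/4$,*
$$\mathsf P_X(\theta_n\in U)\le160\sigma^2/S.$$

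*Proof.* For $\theta'\in U$ we have $f_t^2(\theta')\ge f_t^2(\theta)/2-w_t^2$. Therefore
$$Q(\theta')-Q(0)\ge D:=\frac S2-\sum w_t^2-2\sum\big[e_tf_t(\theta)+|e_t|w_t\big],$$
and $\theta_n\in U$ forces $D\le0$. Since $\mathsf E|e_t|\le\sigma$, we have $\mathsf E_XD\ge S/4$. Also
$$\operatorname{Var}_XD\le8\sigma^2\sum[f_t^2(\theta)+w_t^2]\le10\sigma^2S.$$
Chebyshev's inequality gives the bound. ∎

**Lemma A.2.** *Suppose that $\theta_n\to0$ and $\mu_n\to\infty$ in probability. Suppose that, for some constant $r>0$ and all $\|\theta\|\le\delta\le r$,*
$$\|\dot f_t(\theta)\|\le m_t,\qquad\|\ddot f_t(\theta)\|\le m_t,\qquad\|\ddot f_t(\theta)-\ddot f_t(0)\|\le w_t(\delta),$$
*and that, for all positive constants $\delta_n\to0$,*
$$\sum m_t^2=O_P(\mu_n),\qquad\max m_t^2=o_P(\mu_n),\qquad\sum w_t(\delta_n)=o_P(\mu_n). \tag{A.1}$$
*Then $V_n^{1/2}\theta_n\xrightarrow{d}\mathsf N(0,\sigma^2I_d)$.*

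*Proof.* Choose $\delta_n\to0$ with $\mathsf P(\|\theta_n\|\le\delta_n)\to1$. On the ball $\|\theta\|\le\delta_n$, both $|f_t(\theta)|$ and $\|\dot f_t(\theta)-\dot f_t(0)\|$ are at most $\delta_nm_t$. So on this ball the Hessian $\sum[\dot f_t\dot f_t^\tau+(f_t-e_t)\ddot f_t]$ of $Q/2$ differs from $V_n$ in norm by at most
$$\rho_n=3\delta_n\sum m_t^2+\Big\|\sum e_t\ddot f_t(0)\Big\|+\sum|e_t|w_t(\delta_n).$$
By (A.1),
$$\mathsf E_X\rho_n\le3\delta_n\sum m_t^2+\sigma\Big(\sum m_t^2\Big)^{1/2}+\sigma\sum w_t(\delta_n)=o_P(\mu_n).$$
The conditional Markov inequality gives $\rho_n=o_P(\mu_n)$.

The gradient of $Q/2$ at $0$ is $-\xi_n$, where $\xi_n=\sum e_t\dot f_t(0)$. With probability tending to one, $\theta_n$ lies in the ball and is interior to $\Theta$, so the gradient vanishes there. The mean value inequality then gives $\|V_n\theta_n-\xi_n\|\le\rho_n\|\theta_n\|$, and hence
$$\|V_n^{1/2}\theta_n-V_n^{-1/2}\xi_n\|\le(\rho_n/\mu_n)\,\|V_n^{1/2}\theta_n\|.$$
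It is therefore enough to show that $V_n^{-1/2}\xi_n\xrightarrow{d}\mathsf N(0,\sigma^2I_d)$.

Fix $u\in\mathbb R^d$ and put $c_t=u^\tau V_n^{-1/2}\dot f_t(0)$. Then $\sum c_t^2=\|u\|^2$ and $\max|c_t|=o_P(1)$. The characteristic function $\chi$ of $e_1$ satisfies $\chi(z)=e^{-\sigma^2z^2/2}+o(z^2)$ as $z\to0$. Thus
$$\Big|\mathsf E_X\exp\Big(i\sum c_te_t\Big)-e^{-\sigma^2\|u\|^2/2}\Big|\le\sum\big|\chi(c_t)-e^{-\sigma^2c_t^2/2}\big|=o_P(1).$$
Bounded convergence removes the conditioning. ∎

**Proof of Theorem 3.1.** (a) Fix $\theta\ne0$, and take $G$ from Definition 2.1 for $g$ at $\theta$. Since $G$ is bounded and integrable, all small $\delta>0$ satisfy
$$\int(\delta^2G^2+2\sigma\delta G)\,d\pi_s<\frac14\int[g(x,\theta)-g(x,0)]^2\pi_s(dx).$$
For such a small $\delta$, let $U$ be the open $\delta$-ball about $\theta$ in $\Theta$, and take $w_t=\delta G(X_t)$. By (2.1), almost surely $S\to\infty$ and the condition of Lemma A.1 holds for all large $n$. Hence $\mathsf P(\theta_n\in U)\to0$. For each $r>0$, finitely many such balls cover the compact set $\{\theta\in\Theta:\|\theta\|\ge r\}$. This proves (a).

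(b) Take one $G$ that serves in Definition 2.1 for $g$, $\dot g$ and $\ddot g$ at $0$. Difference quotients give $\|\dot g(x,0)\|\le G(x)$ and $\|\ddot g(x,0)\|\le\sqrt d\,G(x)$. For small $r\le1$ we may therefore take
$$m_t=(1+\sqrt d)\,G(X_t),\qquad w_t(\delta)=\delta G(X_t).$$
By (2.1), almost surely $V_n/N(n)\to\ddot L(0)$ and $\sum[G(X_t)+G^2(X_t)]=O(N(n))$. As $\ddot L(0)$ is positive definite and $G$ is bounded, $\mu_n\to\infty$ and (A.1) holds. Lemma A.2 and Slutsky's theorem give (b). ∎

**Proof of Theorem 3.2.** Choose one function $\varepsilon$ that serves in (2.2) and (2.3) for $g$, $\dot g$ and $\ddot g$.

*Step 1: bounded sets are negligible.* By (2.1), the number of visits to $[-K,K]$, divided by $N(n)$, tends almost surely to $\zeta_0(K)$. This limit is finite and tends to infinity with $K$. Hence $|T_n|/N(n)\to\infty$. Since $k_t\ge\dot\kappa(1)>0$, also $W_n/N(n)\to\infty$. Splitting the sums at $|X_t|=K$ and letting $K\to\infty$ gives

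$$\sum\varepsilon(|X_t|)=o(|T_n|),\qquad\sum\varepsilon(|X_t|)k_t^2=o(W_n)\quad\text{a.s.} \tag{A.2}$$

*Step 2: the points $\pm1$ identify the parameter.* Suppose that $\theta\neq0$ and that $h(\cdot,\theta)-h(\cdot,0)$ vanishes at both $1$ and $-1$. For $0<|x|\le1$, (2.3) and monotonicity give
$$g(\lambda x,\theta)-g(\lambda x,0)=o(\kappa(\lambda|x|))=o(\kappa(\lambda)).$$
By (2.2) and continuity, $h(\cdot,\theta)=h(\cdot,0)$ on $[-1,1]$. This contradicts $\widetilde\Lambda(\theta)>0$. So for each $\theta\ne0$ there is a sign $\iota$ with $h(\iota,\theta)\ne h(\iota,0)$.

Put $v_\pm=\dot h(\pm1,0)$. If $u$ is orthogonal to both vectors, the same argument applied to $u^\tau\dot g(\cdot,0)$ gives $u^\tau\Lambda(0)u=0$. Hence $v_+$ and $v_-$ span $\mathbb R^d$. (In particular, Assumption 3.3 forces $d\le2$.)

Next choose a sign $\iota$ with $v_\iota\ne0$, and fix a small positive multiple $\theta$ of $v_\iota$. By the mean value theorem, (2.3) and the continuity of $\dot h(\iota,\cdot)$,
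$$g(\iota\lambda,\theta)-g(\iota\lambda,0)\ge c\,\dot\kappa(\lambda)$$
for large $\lambda$. The left side is $O(\kappa(\lambda))$. Together with Assumption 3.3(iii), this gives

$$c\,\dot\kappa\le\kappa\le C\dot\kappa\quad\text{and}\quad\ddot\kappa\le C\dot\kappa\qquad\text{on }[1,\infty). \tag{A.3}$$

For later use, note that $\|\dot g(2\iota\lambda,0)\|$ is asymptotic to $\|v_\iota\|\dot\kappa(2\lambda)$ by (2.3), and is $O(\dot\kappa(\lambda))$ by (2.2). Thus

$$\dot\kappa(2\lambda)=O(\dot\kappa(\lambda)). \tag{A.4}$$

*Step 3: consistency.* Let $\eta$ be a common bounded modulus of continuity for $h(\pm1,\cdot)$ and $\ddot h(\pm1,\cdot)$ on $\Theta$. By (2.3) and (A.3), moving $\theta$ by at most $\delta$ changes $f_t$ and $\ddot f_t$ by at most
$$w_t(\delta)=C[\eta(\delta)+\varepsilon(|X_t|)]\,k_t.$$
Since $k_t\le Ck_t^2$, (A.2) gives

$$\sum[w_t(\delta)+w_t^2(\delta)]\le C\eta(\delta)W_n+o(W_n)\quad\text{a.s., uniformly in }\delta. \tag{A.5}$$

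Fix $\theta\ne0$ and a sign $\iota$ with $h(\iota,\theta)\ne h(\iota,0)$. When $\operatorname{sgn}X_t=\iota$, (2.3) and (A.3) give $f_t^2(\theta)\ge[c-C\varepsilon(|X_t|)]k_t^2$. Hence $S\ge cW_n^\iota-o(W_n)$ a.s.

For $\alpha>0$, let $A_n=\{\min(W_n^+,W_n^-)\ge\alpha W_n\}$. Let $U$ be the open $\delta$-ball about $\theta$ in $\Theta$, with $\delta$ small in terms of $\theta$ and $\alpha$. By (A.5), Lemma A.1 applies on $A_n$ for all large $n$, so $\mathsf P(\{\theta_n\in U\}\cap A_n)\to0$. A finite cover now gives, for each $r>0$,
$$\limsup_n\mathsf P(\|\theta_n\|\ge r)\le\limsup_n\mathsf P(A_n^c).$$
By Assumption 3.4(i), the right side tends to zero with $\alpha$. This proves (a).

*Step 4: normality.* By (2.3) and (A.2),
$$V_n=W_n^+v_+v_+^\tau+W_n^-v_-v_-^\tau+o(W_n)\quad\text{a.s.}$$
Since $v_+$ and $v_-$ span $\mathbb R^d$, Assumption 3.4(i) gives $W_n=O_P(\mu_n)$. By (2.3) and (A.3), we may take $m_t=Ck_t$. The three conditions in (A.1) follow from the definition of $W_n$, Assumption 3.4(ii) and (A.5), respectively. Lemma A.2 proves (b). ∎

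**Proof of Corollary 3.1.** Put $a_n=N(n)M_n$. Taking $\varphi=1$ in (3.2) gives $|T_n|=O_P(a_n)$. Taking $\varphi(x)=\max(\pm x-\frac12,0)$ shows that, with probability tending to one, each of the intervals $\pm[M_n/2,M_n]$ contains at least $ca_n$ observations. By (A.4), both $W_n^+$ and $W_n^-$ then have exact order $a_n\dot\kappa^2(M_n)$ in probability. Since $k_t\le\dot\kappa(M_n)$ on $T_n$ for large $n$, Assumption 3.4 holds.

Apply (2.2) with $\lambda=M_n$ together with (A.2), and then use (3.2) and the uniform continuity of $\dot h(\cdot,0)$ on $[-1,1]$. This gives
$$\frac{V_n}{a_n\dot\kappa^2(M_n)}=\frac1{a_n}\sum\dot h\dot h^\tau(X_t/M_n,0)+o_P(1)=\frac{\Sigma_n\big(\dot h\dot h^\tau(\cdot,0)\big)}{M_n}+o_P(1).$$
Since $M_n=O(\zeta_0(M_n))=O(\zeta(M_n))$, it follows that
$$\frac{V_n}{N(n)\dot\kappa^2(M_n)\zeta(M_n)}\xrightarrow{P}\Lambda(0).$$
Theorem 3.2 and Slutsky's theorem give (3.1).

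For the last claim, (2.1) shows that for each integer $K$,
$$D_n(K):=\sum_{i=-K-1}^{K}\Big|\frac{\#\{t\le n:X_t\in[i,i+1)\}}{N(n)}-\pi_s([i,i+1))\Big|\longrightarrow0\quad\text{a.s.}$$
A diagonal choice gives nonrandom integers $M_n^*\to\infty$ with $D_n(M_n^*)=o_P(1)$. Suppose that $M_n\le M_n^*$. The oscillation of $\varphi(\cdot/M_n)$ on the unit cells inside $[-M_n,M_n]$ tends to zero uniformly, and these cells have total $\pi_s$-mass $O(M_n)$. The two end cells contribute $O_P(1)$ to each side of (3.2). Summing over the cells proves (3.2). ∎
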